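\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On square roots of loops and the equivalence of Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedden, Juh\'asz and Sarkar used sutured Floer homology to show that the knot $8_3$ has two minimal genus Seifert surfaces which are not ambient isotopic, and that a knot can have arbitrarily many. We give a short elementary proof of both results. The surfaces are distinguished by the self-linking numbers of the loops which acquire a square root when pushed into the complement. The tools are van Kampen's theorem, linking numbers, and reduced words in a free group.
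\end{abstract}
\maketitle

\section{Introduction}

A \emph{Seifert surface} for an oriented knot $K\subset S^3$ is a compact, connected, oriented surface in $S^3$ whose oriented boundary is $K$. A knot may have several Seifert surfaces of minimal genus, and there are two ways to ask whether they differ. One may allow only isotopies in the complement of $K$, as in \cite{HT,Kak,Kob}. Or one may allow all isotopies of $S^3$, which makes the surfaces harder to tell apart. This article concerns the second question.

The classical obstructions are the fundamental group of the complement of the surface \cite{Alford,Lyon} and the Seifert form \cite{Trotter}. Hedden, Juh\'asz and Sarkar \cite{HJS} treated a pair of surfaces for which both obstructions fail. Our purpose is to give an elementary proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{HJS}}]\label{thm:main}
The knot $8_3$ has minimal genus Seifert surfaces $R_1$ and $R_2$ admitting no orientation-preserving diffeomorphism of pairs $(S^3,R_1)\to(S^3,R_2)$. In particular, $R_1$ and $R_2$ are not ambient isotopic.
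\end{thm}

As in \cite{HJS}, the orientations of both $S^3$ and the surfaces are to be preserved; see Remark \ref{rem:orient}. The same calculation proves their second theorem.

\begin{thm}[{\cite[Theorem 1.2]{HJS}}]\label{thm:many}
For every $n\ge1$, the connected sum $K_n$ of $n$ copies of $8_3$ has $n+1$ minimal genus Seifert surfaces $F_0,\dots,F_n$, no two of which are ambient isotopic.
\end{thm}

The original proof computes $\mathrm{Spin}^c$-graded sutured Floer homology from Heegaard diagrams. Vafaee \cite{Vafaee} and Roberts \cite{Roberts} handle related surfaces without diagrams, by using the behavior of sutured Floer homology under plumbing. The simplest route we know of in the literature replaces the Floer groups by their Euler characteristic. This is a torsion invariant, which suffices for these examples \cite[Section 5]{HJS} and can be computed by Fox calculus \cite{FJR}; see also \cite{Altman}. Along that route one must still set up the torsion and its invariance, transfer the Seifert form to the homology of the complement by duality, and compare the supports of two torsions under affine isomorphisms. None of these steps is needed here.

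Our argument has two components. The first is a formula. Each $R_i$ is a plumbing of two annuli, with $+2$ and $-2$ full twists. Let $a$ be the core of the annulus on the positive side of the plumbing square, and let $b$ be the other core. In a suitable free basis $x,y$ for the group of the complement, their positive push-offs are
\[
a^+=x^2,\qquad b^+=yxy.
\]
The second is a lemma on words: up to conjugacy, only powers of $a$ can become squares under this substitution without being squares already. So the surface determines $\pm[a]$, and hence the self-linking number of $a$. That number is $-2$ for $R_1$ and $+2$ for $R_2$.

Several ingredients come from earlier work. The surfaces are those of \cite{HJS}, as is the plan of singling out homology classes and evaluating the Seifert form on them. The free product decomposition for the complement of a plumbing goes back to Stallings \cite{Stallings}. The closest precedent for our lemma is in the work of Valdez-S\'anchez \cite[Section 3]{VS}. He shows, using essential annuli, that an incompressible once-punctured torus in the boundary of a genus two handlebody contains at most one simple closed curve, up to isotopy, representing a proper power in the handlebody. That result could replace our lemma in genus one, although we have not seen it applied to this problem. We do not use it. Our lemma is proved directly and covers all the surfaces $F_i$ at once.

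\section{Preliminaries}

\subsection{Push-offs and splitting spheres}
All surfaces in $S^3$ are oriented, and corners are tacitly rounded. Two surfaces are \emph{equivalent} if some diffeomorphism of $S^3$ takes one to the other, preserving the orientations of $S^3$ and of the surfaces. Ambient isotopic surfaces are equivalent.

Pushing a connected surface $R$ in its positive normal direction gives a homomorphism
\[
\pi_1(R,o)\longrightarrow\pi_1(S^3\setminus R,o^+),\qquad g\longmapsto g^+.
\]
A path in $R$, together with its push-off, identifies the homomorphisms for any two base points, and this identification is the identity on $H_1(R)$. We therefore move base points freely.

Suppose that a sphere $S$ divides $S^3$ into closed balls $U$ and $L$, and meets $R$ in a disk or an arc $D$. Since $S\setminus D$ is an open disk, van Kampen's theorem gives
\begin{equation}\label{eq:vk}
\pi_1(S^3\setminus R)=\pi_1(U\setminus R)*\pi_1(L\setminus R).
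\end{equation}
Apply this to $R\cap U$ in place of $R$. As $L\setminus D$ is contractible, we find that inclusion induces an isomorphism
\begin{equation}\label{eq:piece}
\pi_1(U\setminus R)\cong\pi_1\bigl(S^3\setminus(R\cap U)\bigr).
\end{equation}
The same holds for $L$.

\subsection{Plumbings}\label{subsec:plumb}
With $S$, $U$ and $L$ as above, let $D\subset S$ be a square, oriented so that its positive normal points into $U$. Attach a band in $U$ to one pair of opposite sides of $D$, and a band in $L$ to the other pair. The bands meet $S$ only in these sides. Suppose that the two bands, together with $D$, form unknotted annuli $A\subset U$ and $B\subset L$. Their cores $a$ and $b$ cross once, at the center $o$ of $D$, and freely generate the fundamental group of the genus one surface $R=A\cup B$.

\begin{defn}
We call $R$ a \emph{plumbing of type $(p,q)$}, where $p=\lk(a,a^+)$ and $q=\lk(b,b^+)$ are the numbers of full twists in $A$ and $B$. We call $a$ the \emph{upper core}.
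\end{defn}

The \emph{dual} of $R$ is obtained by replacing $D$ with $D'=S\setminus\Int D$, oriented so that $\partial D'=\partial D$. It has the same oriented boundary as $R$. Its two annuli are isotopic to $A$ and $B$: push $D$ across $L$ for the first, and across $U$ for the second. The positive normal of $D'$ points into $L$, so the dual is a plumbing of type $(q,p)$.

Let $R_1$ be a plumbing of type $(-2,2)$, and let $R_2$ be its dual, of type $(2,-2)$. These are the surfaces of \cite[Section 4]{HJS}. Their common boundary is the two-bridge knot with fraction $4+\frac14=\frac{17}{4}$, which is $8_3$. This knot is nontrivial, so both surfaces have minimal genus.

\section{Constructing bases adapted to a Seifert surface}

We first compute the push-off homomorphism of one plumbing, and then pass to boundary connected sums.

\subsection{A single plumbing}

\begin{lem}\label{lem:basis}
Let $R$ be a plumbing of type $(\pm2,\pm2)$. For a suitable orientation of $a$, the group $\pi_1(S^3\setminus R)$ has a free basis $x,y$ with $a^+=x^2$ and $b^+=yxy$.
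\end{lem}

\begin{proof}
The annuli are unknotted. By \eqref{eq:piece}, the groups $\pi_1(U\setminus R)$ and $\pi_1(L\setminus R)$ are therefore infinite cyclic, generated by loops $x$ and $t$ with $\lk(x,a)=\pm1$ and $\lk(t,b)=\pm1$. Moreover $\lk(x,b)=0$, because $x$ contracts in $U\setminus D$, which misses $b$. Likewise $\lk(t,a)=0$. By \eqref{eq:vk}, the loops $x$ and $t$ freely generate $\pi_1(S^3\setminus R)$. Here the base point $o^+\in U$ is joined to $S\setminus D$ by the initial arc of $b^+$.

The loop $a^+$ lies in $U$. The loop $b^+$ starts above $D$ in $U$, crosses $S\setminus D$, follows the second band through $L$, and crosses back into $U$. Joining the two crossing points by an arc in $S\setminus D$, we see that
\[
a^+=x^m,\qquad b^+=t^kx^l
\]
for some integers $m,k,l$. Linking numbers determine these up to sign:
\[
|m|=|\lk(a^+,a)|=2,\qquad |k|=|\lk(b^+,b)|=2,\qquad |l|=|\lk(b^+,a)|=1.
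\]
For the last equality, note that $\lk(a^+,b)=0$, and that $\lk(b^+,a)-\lk(a^+,b)$ is, up to sign, the intersection number of $a$ and $b$.

Orient $t$ and $x$ so that $k=2$ and $l=-1$, and then orient $a$ so that $m=2$. Put $y=tx^{-1}$. Then $x,y$ is a free basis, and $b^+=t^2x^{-1}=yxy$.
\end{proof}

\subsection{Boundary connected sums}\label{subsec:sum}
In a boundary connected sum, the two summands lie on opposite sides of a sphere which meets the surface transversely in an arc. Put the base point on this arc, and push off tangentially to the sphere. The group of the surface is the free product of the groups of the summands. By \eqref{eq:vk} and \eqref{eq:piece}, the same is true of the complements, and the push-off homomorphism is the free product of those of the summands.

Now let $F$ be a boundary connected sum of $n$ plumbings, each of type $(\pm2,\pm2)$. By Lemma \ref{lem:basis} and induction, there are free bases $a_1,b_1,\dots,a_n,b_n$ of $\pi_1(F)$ and $x_1,y_1,\dots,x_n,y_n$ of $\pi_1(S^3\setminus F)$ such that
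\begin{equation}\label{eq:push}
a_k^+=x_k^2,\qquad b_k^+=y_kx_ky_k\qquad(1\le k\le n).
\end{equation}
The loop $a_k$ is homologous to the upper core of the $k$-th summand.

\section{Using square roots to distinguish Seifert surfaces}

\subsection{The technique}
The Seifert forms of $R_1$ and $R_2$ are congruent \cite[Section 4.1]{HJS}. We restrict them to subgroups picked out by the push-off homomorphism.

\begin{defn}
For a Seifert surface $R$, let $P(R)\subset H_1(R;\Z)$ be the subgroup generated by the classes of those $g\in\pi_1(R)$ such that $g^+$ is a square in $\pi_1(S^3\setminus R)$ but $g$ is not a square in $\pi_1(R)$. Let $\sigma(R)$ be the signature of the quadratic form $v\mapsto\lk(v,v^+)$ on $P(R)$.
\end{defn}

An equivalence carries positive push-offs to positive push-offs and preserves linking numbers. Hence equivalent surfaces have the same value of $\sigma$.

\subsection{Calculation}

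\begin{lem}\label{lem:words}
Let $g\mapsto g^+$ be the homomorphism of free groups given by \eqref{eq:push}. If $g^+$ is a square, then $g$ is a square or is conjugate to a power of some $a_k$.
\end{lem}

\begin{proof}
Assume that $g$ is not conjugate to a power of any $a_k$; in particular $g\ne1$. Write the cyclically reduced form of $g$ around a circle, and replace each letter by its image, which is one of the \emph{blocks}
\[
x_kx_k,\qquad x_k^{-1}x_k^{-1},\qquad y_kx_ky_k,\qquad y_k^{-1}x_k^{-1}y_k^{-1}.
\]
Each block begins and ends with the same letter, and that letter determines the block. Cancellation could thus occur only between a block and its inverse, and these are never adjacent. So the resulting circular word $W$ is the cyclically reduced form of $g^+$.

The division into blocks can be recovered from $W$ alone. Call a maximal string of repetitions of a letter $x_k$ or $x_k^{-1}$ a \emph{run}. By assumption, no run fills the circle. The runs of length one are exactly the middles of the three-letter blocks. Every other run has even length, and splits into two-letter blocks in only one way.

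If $g^+$ is a square, then $W$ is invariant under a half-turn of the circle. By the previous paragraph, the half-turn carries blocks to blocks. Hence the circular word for $g$ consists of two identical halves, and $g$ is a square.
\end{proof}

\begin{prop}\label{prop:sigma}
Let $F$ be a boundary connected sum of $i$ plumbings of type $(-2,2)$ and $n-i$ plumbings of type $(2,-2)$. Then $\sigma(F)=n-2i$.
\end{prop}

\begin{proof}
Use the bases of Subsection \ref{subsec:sum}. Each $a_k$ is a non-square whose push-off is a square. Together with Lemma \ref{lem:words}, this shows that $P(F)$ has basis $[a_1],\dots,[a_n]$. Upper cores of different summands are separated by a sphere, so they do not link. The form is therefore diagonal in this basis, with $i$ entries $-2$ and $n-i$ entries $+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking $n=1$ gives $\sigma(R_1)=-1$ and $\sigma(R_2)=1$.
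\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $F_i$ be a boundary connected sum of $i$ copies of $R_1$ and $n-i$ copies of $R_2$. The connected sum of oriented knots is well defined up to isotopy, so we may arrange that every $F_i$ has boundary $K_n$. Each $F_i$ has genus $n$, which is minimal because knot genus is additive. The numbers $\sigma(F_i)=n-2i$ are distinct.
\end{proof}

\begin{rem}\label{rem:orient}
The orientations of the surfaces cannot be dropped from Theorem \ref{thm:main}. Reversing the orientation of a plumbing of type $(p,q)$ exchanges the roles of $U$ and $L$, and so gives a plumbing of type $(q,p)$. Since a plumbing is determined up to isotopy by its type, $R_2$ is isotopic to $R_1$ with its orientation reversed. The proof in \cite{HJS} uses these orientations through the Seifert form, and the convention is spelled out in \cite[Section 1]{Roberts}.
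\end{rem}

\subsection{A few consequences}
Theorem \ref{thm:many} does have a version which ignores all orientations.

\begin{prop}
Among the Seifert surfaces $F_0,\dots,F_n$ for $K_{2n}$, no two are related by any diffeomorphism of $S^3$.
\end{prop}

\begin{proof}
Reversing the orientation of $F_j$ exchanges the two types of summand, so $\sigma(-F_j)=-\sigma(F_j)$ by Proposition \ref{prop:sigma}. A diffeomorphism taking $F_i$ to $F_j$ carries the positive side of $F_i$ to the positive side of $F_j$ or of $-F_j$, and multiplies all linking numbers by one sign. Thus $|\sigma(F_i)|=|\sigma(F_j)|$. But $|\sigma(F_i)|=2n-2i$ for $0\le i\le n$.
\end{proof}

The argument also applies to other numbers of twists. When $|p|\ne|q|$, the following was proved by Roberts \cite{Roberts} using sutured Floer homology.

\begin{prop}
If $|p|,|q|\ge2$ and $p\ne q$, then a plumbing of type $(p,q)$ is not equivalent to its dual.
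\end{prop}

\begin{proof}
Replace ``square'' by ``proper power'' in the definition of $P(R)$. The proof of Lemma \ref{lem:basis} gives
\[
a^+=x^{|p|},\qquad b^+=t^{|q|}x^{-1}=(yx)^{|q|-1}y.
\]
Let $g$ not be conjugate to a power of $a$, and form $W$ as in Lemma \ref{lem:words}. Again there is no cancellation. Two adjacent letters lie in the same block $(b^+)^{\pm1}$ exactly when one of them is a run of length one, and every longer run splits uniquely into blocks $(a^+)^{\pm1}$. So any rotation preserving $W$ preserves the blocks, and if $g^+$ is a proper power then so is $g$.

It follows that $P(R)$ is infinite cyclic, generated by $[a]$. The self-linking number of its generator is $p$, whereas for the dual it is $q$.
\end{proof}

\section{Directions for Future Research}

The subgroup $P(R)$ is defined for every Seifert surface, but it carries information only when some loop acquires a root in the complement. For a fiber surface, for instance, the push-off homomorphism is an isomorphism and $P(R)=0$. It would be interesting to know how far arguments with roots reach. A natural test is the family of plumbings along trees in \cite{Roberts}, where an annulus may have neighbors on both of its sides.

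\begin{thebibliography}{99}

\bibitem{Alford} W. R. Alford, \emph{Complements of minimal spanning surfaces of knots are not unique}, Ann. of Math. (2) \textbf{91} (1970), 419--424.

\bibitem{Altman} I. Altman, \emph{Sutured Floer homology distinguishes between Seifert surfaces}, Topology Appl. \textbf{159} (2012), 3143--3155.

\bibitem{FJR} S. Friedl, A. Juh\'asz, and J. Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011), 431--478.

\bibitem{HT} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in $2$-bridge knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

\bibitem{HJS} M. Hedden, A. Juh\'asz, and S. Sarkar, \emph{On sutured Floer homology and the equivalence of Seifert surfaces}, Algebr. Geom. Topol. \textbf{13} (2013), 505--548. Numbering refers to arXiv:0811.0178 (November 2008).

\bibitem{Kak} O. Kakimizu, \emph{Classification of the incompressible spanning surfaces for prime knots of $10$ or less crossings}, Hiroshima Math. J. \textbf{35} (2005), 47--92.

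\bibitem{Kob} T. Kobayashi, \emph{Uniqueness of minimal genus Seifert surfaces for links}, Topology Appl. \textbf{33} (1989), 265--279.

\bibitem{Lyon} H. C. Lyon, \emph{Simple knots without unique minimal surfaces}, Proc. Amer. Math. Soc. \textbf{43} (1974), 449--454.

\bibitem{Roberts} L. Roberts, \emph{On non-isotopic spanning surfaces for a class of arborescent knots}, arXiv:1308.2899.

\bibitem{Stallings} J. R. Stallings, \emph{Constructions of fibred knots and links}, Algebraic and geometric topology, Part 2, Proc. Sympos. Pure Math., vol.~32, Amer. Math. Soc., 1978, pp.~55--60.

\bibitem{Trotter} H. F. Trotter, \emph{Some knots spanned by more than one unknotted surface of minimal genus}, Knots, groups, and $3$-manifolds, Ann. of Math. Studies, vol.~84, Princeton Univ. Press, 1975, pp.~51--62.

\bibitem{Vafaee} F. Vafaee, \emph{Seifert surfaces distinguished by sutured Floer homology but not its Euler characteristic}, Topology Appl. \textbf{184} (2015), 72--86.

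\bibitem{VS} L. G. Valdez-S\'anchez, \emph{Seifert surfaces for genus one hyperbolic knots in the $3$-sphere}, Algebr. Geom. Topol. \textbf{19} (2019), 2151--2231.

\end{thebibliography}

\end{document}
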